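# Groups with EDT0L Word Problem Are Finite, and the Word Problem of $\mathbb Z^3$ Is Not Indexed

Claude

*Autonomous unpublished manuscript*

## Abstract

The word problem of a finitely generated group is the language of words that evaluate to the identity. It is regular exactly for the finite groups, and context-free exactly for the virtually free groups. We study three further classes: the EDT0L, ET0L and indexed languages.

Ciobanu, Elder and Ferov conjectured that only finite groups have an EDT0L word problem. Earlier work excluded the groups with an element of infinite order. We prove the conjecture in full.

The method reaches the two larger classes as well. A group containing a direct product of two infinite finitely generated groups does not have an ET0L word problem. If it contains a product of three, its word problem is not indexed. In particular, the language MIX is not ET0L, and the word problems of $\mathbb Z^3$ and of the Grigorchuk group are not indexed.

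## 1 Introduction

The *word problem* of a group turns an algebraic object into a formal language, so one can ask which groups correspond to a given kind of grammar. Anisimov [2] matched the regular languages with the finite groups. Muller and Schupp [20], with a theorem of Dunwoody [8], matched the context-free languages with the virtually free groups.

*Indexed grammars* [1] extend context-free grammars by attaching a stack to each nonterminal. They subsume the parallel rewriting systems known as *ET0L systems*, whose deterministic versions are the *EDT0L systems* [21]. These classes occur naturally in group theory. For example, the complement of the word problem of the Grigorchuk group is indexed [17], and even ET0L [6].

It is a long-standing question whether a group that is not virtually free can have an indexed word problem. Gilman and Shapiro [12] excluded this for accessible groups and a restricted deterministic machine model. The standard test cases are the groups $\mathbb Z^d$. Their word problems are multiple context-free [22, 16], and that of $\mathbb Z^2$ is not a tree-adjoining language [18]. To our knowledge, none of them was known to lie outside the indexed languages.

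For EDT0L, Ciobanu, Elder and Ferov [6] conjectured that the word problem is in the class only if the group is finite. Bishop, Elder, Evetts, Gallot and Levine [4] proved that such a group must be a torsion group. This left the infinite torsion groups open.

Our method comes from Danieli's proof that Parikh's theorem fails over infinite alphabets [7]. That proof makes a witness rigid by giving its blocks exponentially growing counters. It assigns intervals of a run to the atoms, and bounded memory allows only a few intervals to overlap. Rigidity forces the intervals to intersect along a large binary tree, which requires many of them to overlap. We apply this plan to derivations of grammars. Exponentially growing counters bound the memory that a grammar can use, and random group elements take the place of fresh atoms.

We prove three results.

1. A finitely generated group has an EDT0L word problem if and only if it is finite. This settles the conjecture of [6].
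2. A group containing a direct product of two infinite finitely generated groups does not have an ET0L word problem. This covers $\mathbb Z^2$.
3. A group containing a direct product of three infinite finitely generated groups does not have an indexed word problem. This covers $\mathbb Z^d$ for all $d\ge3$, and the Grigorchuk group.

Several other ingredients have precedents. Ehrenfeucht and Rozenberg [9] showed that Dyck languages with enough brackets are not EDT0L. Padding a word to limit copying goes back to Latteux [19] and is also used in [4]. Our bound for $\mathbb Z$ is the combinatorial counterpart of the main theorem of [4], and is related to the re-pairing game of Chistikov and Vyalyi [5]. Our treatment of indexed grammars combines ideas from the copying theorems of Engelfriet and Skyum [10] and from Gilman's shrinking lemma [11].

## 2 Preliminaries

The following conventions hold throughout.

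- Groups are finitely generated. A generating set $\Sigma$ is finite and closed under inverses.
- The *value* of a word is the group element it represents. The *word problem* $\mathrm{WP}(G)$ is the set of words of value $1$.
- The *length* of a group element is the length of a shortest word with that value. The elements of length at most $L$ form $\mathrm{Ball}(L)$.
- A direct product $G_1\times G_2\times\cdots$ is generated by the disjoint union of generating sets $\Sigma_i$ of its factors. The *$G_i$-value* of a word is the $i$-th coordinate of its value.
- A *factor* of a word is an occurrence, that is, a set of consecutive positions.

A word is *geodesic* if it is a shortest word with its value. Factors of geodesic words are geodesic, and an infinite group has geodesic words of every length.

A group has *superpolynomial growth* if $|\mathrm{Ball}(L)|/L^d$ is unbounded for every $d$. Gromov [13] proved that all other groups are virtually nilpotent. Since finitely generated nilpotent torsion groups are finite, we have the following dichotomy.

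**Proposition 1.** *An infinite group has an element of infinite order or has superpolynomial growth.*

**Lemma 2 (Higman [15]).** *Every set of words over a finite alphabet has finitely many minimal elements in the subsequence order.*

## 3 Grammar models and statements of the main theorems

### 3.1 L systems

**Definition 3.** An *ET0L system* consists of a finite alphabet $V\supseteq\Sigma$, an axiom $S\in V$, and finitely many *tables*. A table is a finite set of rules $Y\to\alpha$, where $Y\in V$ and $\alpha\in V^*$, with at least one rule for each $Y$. A derivation step chooses a table and rewrites every occurrence of every symbol by some rule of that table. The language of the system is the set of words of $\Sigma^*$ derivable from $S$. The system is *EDT0L* if each table has exactly one rule for each symbol.

Restricting the sequence of tables by a regular language gives the same two classes [3]. Every regular language is EDT0L, every context-free language is ET0L, and every ET0L language is indexed [21].

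### 3.2 Indexed grammars

We use Aho's reduced form [1].

**Definition 4.** An *indexed grammar* has a finite set $N$ of nonterminals, a start symbol $S\in N$, and a finite set of stack symbols. We write $X[\sigma]$ for a nonterminal $X$ carrying the stack $\sigma$. There are finitely many rules, each applicable for every $\sigma$ and each of one of the forms
$$X[\sigma]\to a,\qquad X[\sigma]\to Y[\sigma]Z[\sigma],\qquad X[\sigma]\to Y[f\sigma],\qquad X[f\sigma]\to Y[\sigma].$$
Here $a\in\Sigma\cup\{\varepsilon\}$ and $f$ is a stack symbol. These are *terminal*, *binary*, *push* and *pop* rules, respectively. The language of the grammar is the set of words of $\Sigma^*$ derivable from $S[\varepsilon]$.

### 3.3 Word problems and main results

The ET0L languages and the indexed languages are closed under inverse homomorphisms [21, 1]. Writing the generators of a subgroup as words therefore gives the following.

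**Proposition 5.** *If $\mathrm{WP}(G)$ is ET0L, or indexed, then so is the word problem of every finitely generated subgroup of $G$, over any generating set.*

We use one earlier result on EDT0L word problems.

**Theorem 6 ([4]).** *If $\mathrm{WP}(G)$ is EDT0L, then every element of $G$ has finite order.*

Our first theorem completes the classification.

**Theorem 7.** *$\mathrm{WP}(G)$ is EDT0L if and only if $G$ is finite.*

The group $\mathbb Z$ has a context-free word problem, so one infinite factor cannot obstruct the larger classes. Two factors obstruct ET0L systems, and three obstruct indexed grammars.

**Theorem 8.** *If $G$ contains a direct product of two infinite finitely generated groups, then $\mathrm{WP}(G)$ is not ET0L.*

**Theorem 9.** *If $G$ contains a direct product of three infinite finitely generated groups, then $\mathrm{WP}(G)$ is not indexed.*

Let $\mathrm{MIX}_n$ be the set of words over $n$ letters in which all letters occur equally often. The language $\mathrm{MIX}_3$ is known as MIX.

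**Corollary 10.** *MIX is not ET0L, and $\mathrm{MIX}_n$ is not indexed for $n\ge4$. The word problem of the first Grigorchuk group is not indexed.*

*Proof.* Map the $i$-th generator of $\mathbb Z^{n-1}$ to the $i$-th letter, and its inverse to the concatenation of the other $n-1$ letters. The preimage of $\mathrm{MIX}_n$ is $\mathrm{WP}(\mathbb Z^{n-1})$, so Theorems 8 and 9 apply.

The Grigorchuk group has a finite-index subgroup $H$ that contains a copy of $H\times H$ [14, Chapter VIII]. Hence it contains $H\times H\times H$. ∎

| Class | Excluded groups | Smallest free abelian example | Source |
|---|---|---|---|
| EDT0L | all infinite groups | $\mathbb Z$ | Theorem 7; non-torsion groups in [4] |
| ET0L | those containing two infinite direct factors | $\mathbb Z^2$ | Theorem 8 |
| Indexed | those containing three infinite direct factors | $\mathbb Z^3$ | Theorem 9 |

### 3.4 Organization of the paper

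Section 4 introduces *sweeps* and reduces the theorems to three propositions about them. Sections 5 and 6 rule out bounded sweeps for groups of superpolynomial growth and for $\mathbb Z$. Sections 7 and 8 extract sweeps from L systems and from indexed grammars. Section 9 discusses the remaining cases.

## 4 Sweeps

A sweep builds a word a few letters at a time. At each stage the letters already present must form few intervals, and must evaluate to the identity after short corrections.

Let $x=x_1\cdots x_m$ be a word. For an interval $I$ of positions, write $x[I]$ for the value of the corresponding factor.

**Definition 11.** Let $k\ge1$. A set $E\subseteq\{1,\dots,m\}$ is *$k$-admissible* if its maximal intervals $I_1<\dots<I_r$ satisfy $r\le k$ and
$$c_0\,x[I_1]\,c_1\cdots x[I_r]\,c_r=1\qquad\text{for some }c_0,\dots,c_r\in\mathrm{Ball}(k).$$
A *$k$-sweep* of $x$ is a chain $\emptyset=E_0\subseteq\dots\subseteq E_T=\{1,\dots,m\}$ of $k$-admissible sets with $|E_t\setminus E_{t-1}|\le k$ for all $t$. We say that *step $t$ adds* the positions of $E_t\setminus E_{t-1}$.

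A group has *bounded sweeps* if, for some $k$, every word of its word problem has a $k$-sweep.

**Example 12.** Every word $yy^{-1}$ has a $2$-sweep. Start in the middle and add one letter on each side at every step.

**Proposition 13.** *Let $G_2$ and $G_3$ be infinite. A group $G_1$ has bounded sweeps in each of the following cases:*

- *(a) $\mathrm{WP}(G_1)$ is EDT0L;*
- *(b) $\mathrm{WP}(G_1\times G_2)$ is ET0L;*
- *(c) $\mathrm{WP}(G_1\times G_2\times G_3)$ is indexed.*

**Proposition 14.** *A group of superpolynomial growth does not have bounded sweeps.*

**Proposition 15.** *The group $\mathbb Z$, with generators $\pm1$, does not have bounded sweeps.*

We first derive the main theorems from these propositions.

*Proof of Theorems 7, 8 and 9.* A finite group has a regular word problem, which is EDT0L. An infinite group with an EDT0L word problem has superpolynomial growth, by Theorem 6 and Proposition 1. Propositions 13(a) and 14 then contradict each other. This proves Theorem 7.

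For Theorems 8 and 9, Proposition 5 lets us pass to the direct product. If its first factor $G_1$ has an element of infinite order, it also lets us replace $G_1$ by $\mathbb Z$. Otherwise $G_1$ has superpolynomial growth. In either case Proposition 13 contradicts Proposition 14 or 15. ∎

Both lower bounds use the same limit on overlaps. Fix a $k$-sweep. The *lifetime* $J(F)$ of a nonempty factor $F$ is the interval of steps from the first to the last one that adds a position of $F$.

**Lemma 16.** *For each step $t$ there is a set of at most $3k$ positions that meets every factor $F$ with $t\in J(F)$.*

*Proof.* Take the positions added at step $t$ and the endpoints of the maximal intervals of $E_t$. If $t\in J(F)$, then $F$ meets $E_t$ and $F\not\subseteq E_{t-1}$. If step $t$ adds no position of $F$, it follows that $F$ has positions both inside and outside $E_t$. So $F$ contains one of the endpoints. ∎

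## 5 Groups of superpolynomial growth have no bounded sweeps

Fix a group of superpolynomial growth and $k\ge1$. Take the complete binary tree of height $12k$, and let $n$ be its number of nodes. Given a nonempty word $y_v$ for each node $v$, define
$$X_v=y_v\,X_{v0}\,X_{v1}\,y_v^{-1},$$
where $v0$ and $v1$ are the children of $v$. For a leaf put $X_v=y_vy_v^{-1}$. The word $x=X_{\mathrm{root}}$ has value $1$. It is a concatenation of $2n$ *blocks*, and we call $y_v$ and $y_v^{-1}$ *twins*.

### 5.1 Proof idea

The argument follows the three stages of [7].

1. For a random choice of blocks, no admissible set separates a block from its twin.
2. A sweep therefore gives each node an interval, and the intervals of adjacent nodes intersect.
3. The tree forces more intervals through one step than Lemma 16 permits.

### 5.2 A rigid witness

**Lemma 17.** *The words $y_v$ can be chosen so that no $k$-admissible set contains a block and is disjoint from its twin.*

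*Proof.* Fix a geodesic word for each group element. Choose independent uniformly random elements $g_v\in\mathrm{Ball}(L)\setminus\{1\}$, and let $y_v$ be the word of $g_v$.

Fix $v$, and condition on all $g_{v'}$ with $v'\ne v$. Contract each of the two twins of $v$ to a single letter. The resulting word has length at most $2nL$ and does not depend on $g_v$.

An admissible set that separates these twins corresponds to a union of at most $k$ intervals of the contracted word. There are at most $(2nL+1)^{2k}$ such unions, and at most $|\mathrm{Ball}(k)|^{k+1}$ choices of the constants $c_i$. For each choice, the equation of Definition 11 reads $Pg_v^{\pm1}Q=1$, where $P$ and $Q$ do not depend on $g_v$. It has at most one solution.

Summing over $v$, the probability that some pair of twins is separated is at most
$$\frac{n\,(2nL+1)^{2k}\,|\mathrm{Ball}(k)|^{k+1}}{|\mathrm{Ball}(L)|-1}.$$
The numerator is a fixed polynomial in $L$. By superpolynomial growth, the quotient is less than one for some $L$. ∎

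### 5.3 Intersecting intervals

Choose the blocks by Lemma 17, and suppose that $x$ has a $k$-sweep. For a block $b$, let $b^+$ be the factor consisting of $b$ and the next block. For the last block put $b^+=b$. Define
$$I_v=J(y_v^+)\cup J\bigl((y_v^{-1})^+\bigr).$$

**Lemma 18.** *Each $I_v$ is an interval, and it meets the intervals of the children of $v$. Every step belongs to $I_v$ for at most $6k$ nodes $v$.*

*Proof.* If the lifetime of a block ended at a step $t$ before that of its twin began, then $E_t$ would separate them. So the lifetimes of twins intersect, and $I_v$ is an interval.

The factor $y_v^+$ contains $y_{v0}$, so $I_v$ meets $I_{v0}$. The factor $(y_{v1}^{-1})^+$ contains $y_v^{-1}$, so $I_v$ meets $I_{v1}$.

Each position lies in at most two factors $b^+$. By Lemma 16, a step belongs to at most $6k$ of the lifetimes $J(b^+)$. ∎

The next lemma is the standard lower bound on the pathwidth of binary trees. Compare the interval-intersecting trees of [7].

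**Lemma 19.** *Assign a nonempty interval to each node of the complete binary tree of height $2i$, so that the intervals of adjacent nodes meet. Then some point lies in the intervals of $i+1$ nodes.*

*Proof.* Induct on $i$. *Base.* For $i=0$ take any point of the only interval.

*Step.* Apply the hypothesis to the subtrees of three grandchildren of the root. Number these subtrees so that the resulting points satisfy $t_1\le t_2\le t_3$. Choose a node of the first subtree whose interval contains $t_1$, and a node of the third whose interval contains $t_3$.

The path between these nodes avoids the second subtree. The union of its intervals is an interval, and so contains $t_2$. This gives one more node whose interval contains $t_2$. ∎

*Proof of Proposition 14.* Lemma 19 gives a step in $6k+1$ of the intervals $I_v$, contrary to Lemma 18. So for every $k$, some word of value $1$ has no $k$-sweep. ∎

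## 6 The integers have no bounded sweeps

In $\mathbb Z$ there are too few elements for a random choice of blocks. We force lifetimes to intersect by using counters of rapidly growing size.

Write $+$ and $-$ for the generators and fix $k\ge1$. The letters of a $k$-admissible set have a sum of absolute value at most $\kappa=k(k+1)$. Put $q=4k+1$ and $W_0={+}{-}$. For $n\ge1$ define
$$a_n=2\kappa+4k|W_{n-1}|,\qquad b_n=20k\,a_n,\qquad W_n=\bigl({+}^{a_n}\,W_{n-1}^{\,b_n}\bigr)^{q}\,{-}^{q a_n}.$$
Each $W_n$ has sum zero. The letters of the displayed runs have *level* $n$, and those of $W_0$ have level $0$. The run ${-}^{qa_n}$ is the *descent* of $W_n$. A *copy* of $W_n$ is an occurrence arising from this recursion.

Put $h=3k+1$, and suppose that $W_h$ has a $k$-sweep. A copy of $W_n$ is *clean* if no step in its lifetime adds a letter of level greater than $n$.

**Lemma 20.** *Let $n\ge1$, and let $R$ be the descent of a clean copy of $W_n$. There is a clean copy of $W_{n-1}$ whose lifetime is contained in $J(R)$.*

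*Proof.* Let $D$ be the set of positions added during $J(R)$. It contains $R$ and has no letter of level greater than $n$. It is the difference of two nested admissible sets. Hence it is a union of at most $2k$ disjoint intervals, and its sum has absolute value at most $2\kappa$.

Let $N^+$ and $N^-$ count the pluses and minuses of level $n$ in $D$. All other letters of $D$ lie in copies of $W_{n-1}$. Complete copies sum to zero, and each interval meets at most two copies partially. Therefore
$$|N^+-N^-|\le2\kappa+4k|W_{n-1}|=a_n.$$
Since $N^-\ge qa_n$, we obtain $N^+\ge4ka_n$ and $N^++N^-\le3N^+$.

An interval with $z$ pluses of level $n$ meets at least $z/a_n$ of the runs ${+}^{a_n}$. Each such run is followed by $b_n$ copies of $W_{n-1}$. So the interval contains at least $(z/a_n-1)b_n$ complete copies. Summing over the intervals, $D$ contains at least
$$\Bigl(\frac{N^+}{a_n}-2k\Bigr)b_n\ \ge\ \frac{N^+b_n}{2a_n}=10kN^+$$
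complete copies of $W_{n-1}$. Their lifetimes lie in $J(R)$.

At most $3N^+$ steps of $J(R)$ add a letter of level $n$. The copies are disjoint, so by Lemma 16 each such step lies in the lifetimes of at most $3k$ of them. This accounts for at most $9kN^+$ copies, and any remaining copy is clean. ∎

*Proof of Proposition 15.* The whole word $W_h$ is clean. Repeated use of Lemma 20 gives descents $R_h,\dots,R_1$ of levels $h,\dots,1$ with
$$J(R_h)\supseteq\dots\supseteq J(R_1).$$
These are $3k+1$ disjoint factors whose lifetimes share a step. This contradicts Lemma 16. ∎

## 7 From L systems to sweeps

### 7.1 Padding with exponentially growing counters

This subsection serves all three cases of Proposition 13. Let $G$ be the group whose word problem is generated in the case at hand. Fix $x=x_1\cdots x_m\in\mathrm{WP}(G_1)$. We may assume $m\ge2$, since shorter words have a sweep of at most one step.

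We form a word $w\in\mathrm{WP}(G)$ that begins with
$$u=x_1p_1\,x_2p_2\cdots x_mp_m.$$

- In case (a), choose $s\in\Sigma_1$. Put $p_j=(ss^{-1})^{4^j}$ and $w=u$.
- In case (b), choose a geodesic word $\beta=\beta_1\cdots\beta_m$ over $\Sigma_2$ with $|\beta_j|=4^j$. Put $p_j=\beta_j$ and $w=u\beta^{-1}$.
- In case (c), also choose a geodesic word $\gamma=\gamma_1\cdots\gamma_m$ over $\Sigma_3$ with $|\gamma_j|=1$. Put $p_j=\beta_j\gamma_j$ and $w=u\beta^{-1}\gamma^{-1}$.

The displayed letters $x_j$ are the *anchors*. A factor of $w$ is *long* if it contains at least two anchors, and *short* otherwise. Among pairwise disjoint long factors, at most one is not contained in $u$.

**Lemma 21.** *Two disjoint long factors of $u$ have different lengths in case (a). They have different values in cases (b) and (c).*

*Proof.* Let $x_j$ be the first anchor of the right factor. That factor contains $p_j$, while the left factor ends before $x_j$. In case (a), the left factor has length at most $\sum_{i<j}(1+2\cdot4^i)<|p_j|$.

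In the other cases $\beta$ is geodesic, so the length of the $G_2$-value of a factor of $u$ is its number of $\Sigma_2$-letters. This number is at least $4^j$ for the right factor and less than $4^j$ for the left. ∎

Suppose the anchors of a factor have index set $I$. Then its $G_1$-value is $c\,x[I]\,c'$ for some $c,c'\in\mathrm{Ball}(1)$, where $x[\emptyset]=1$. In particular, the $G_1$-value of a short factor lies in $\mathrm{Ball}(3)$.

**Lemma 22.** *Cut a factor of $w$ into consecutive pieces, at most $K$ of them long. Let $E$ be the set of indices of the anchors in short pieces. Suppose that the product of the $G_1$-values of the pieces lies in $\mathrm{Ball}(\rho)$ once the value of each long piece is replaced by a suitable element of $\mathrm{Ball}(\rho)$. Then $E$ is $(K+1)(\rho+2)$-admissible for $x$.*

*Proof.* The long pieces divide the short ones into at most $K+1$ groups, each with a $G_1$-value of the form $c\,x[I]\,c'$. The nonempty sets $I$ are the maximal intervals of $E$, because anchors of long pieces separate them.

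Multiply on the right by the inverse of the product, and merge adjacent constants. This gives the equation of Definition 11. The constants have total length at most $2(K+1)+K\rho+\rho=(K+1)(\rho+2)$. ∎

### 7.2 Exchanging parts

Fix an ET0L system for $\mathrm{WP}(G)$, deterministic in case (a). Consider a derivation $S=u_0\Rightarrow\dots\Rightarrow u_T$ of a word of the language. Each occurrence of a symbol in $u_t$ derives a factor of $u_T$, possibly empty. We call this factor a *part at time $t$*, and the symbol its *type*.

**Lemma 23.** *Take two such derivations, a time $t$ in the first, and a time $t'$ in the second. Replace every part at time $t$ by any part of the same type at time $t'$. The resulting word lies in $\mathrm{WP}(G)$.*

*Proof.* Follow the first derivation until time $t$, and then apply the remaining tables of the second. Expand each occurrence as its chosen replacement was expanded. ∎

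Taking the two derivations equal and changing a single part shows that parts of one type at one time have the same value. In an EDT0L system they are even the same word.

*Proof of Proposition 13(a) and (b).* The *profile* of a derivation at a given time records the set of types present. It also records the $G_1$-value of each type for which that value lies in $\mathrm{Ball}(3)$. There are finitely many profiles. For each one that occurs, fix a representative derivation and time. Let $\rho$ bound the lengths of the $G_1$-values of all parts of these representatives. It does not depend on $x$.

Take a derivation of the padded word $w$. Let $E_t$ be the set of indices of anchors in short parts at time $t$. By Lemma 21, the long parts inside $u$ have distinct types. So there are at most $K=|V|+1$ long parts at any time.

Apply Lemma 23 with the representative of the profile at time $t$. Short parts keep their $G_1$-values, long parts receive values in $\mathrm{Ball}(\rho)$, and the product is $1$. By Lemma 22, $E_t$ is $(K+1)(\rho+2)$-admissible.

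Parts only split as time passes, so the sets $E_t$ increase from $\emptyset$ to $\{1,\dots,m\}$. Let $r$ bound the lengths of right-hand sides of rules. In one step each long part splits into at most $r$ parts, so at most $Kr$ indices are added. This is a $k$-sweep with $k$ independent of $x$. ∎

## 8 From indexed grammars to sweeps

Fix an indexed grammar for $\mathrm{WP}(G)$, where $G=G_1\times G_2\times G_3$.

### 8.1 Proof idea

We attach an admissible set to every node of a derivation tree of $w=u\beta^{-1}\gamma^{-1}$. The set of a node is a disjoint union of the sets of boundedly many descendants. We show that at most one of those sets is large, because a large set requires the node to take part in generating both $\beta^{-1}$ and $\gamma^{-1}$. Following the large sets down the tree gives a sweep in reverse.

### 8.2 Holes and pieces

All nodes below belong to complete derivation trees rooted at $S[\varepsilon]$. The *span* of a node is the factor it derives. If $X[\sigma]$ labels a node, all terminal words derivable from $X[\sigma]$ have the same value, since any of them can be substituted for the span. Denote this value by $g(X,\sigma)$.

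Let $\nu$ have label $X[\sigma]$. A *hole* of $\nu$ is a topmost node in its subtree, possibly $\nu$ itself, that applies a pop rule to a stack of height $|\sigma|$. A hole has a label $Y[\sigma]$, and we call $Y$ its *type*.

Cut the subtree at the holes. The spans of the holes and the remaining terminal letters are the *pieces* of $\nu$. They divide its span into consecutive factors. Listing them by their types or letters gives a word $\alpha(\nu)\in(\Sigma\cup N)^*$.

Write $\alpha[\tau]$ for the word $\alpha$ with the stack $\tau$ attached to every nonterminal. Let $\mathcal L_X$ be the set of words $\alpha$ with $X[\varepsilon]\Rightarrow^*\alpha[\varepsilon]$. Then $\alpha(\nu)\in\mathcal L_X$, because $\sigma$ is never inspected above the holes.**Lemma 24.** *Let a node have label $X[\tau]$. Suppose that $\alpha\in\mathcal L_X$ and that every nonterminal of $\alpha$ is the type of a hole of that node. Replacing each nonterminal $Y$ of $\alpha$ by $g(Y,\tau)$ gives a product equal to $g(X,\tau)$.*

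*Proof.* Appending $\tau$ to all stacks gives $X[\tau]\Rightarrow^*\alpha[\tau]$. Each $Y[\tau]$ derives a terminal word of value $g(Y,\tau)$. ∎

Now fix a derivation tree of $w$. For a node $\nu$, let $E(\nu)$ be the set of indices of anchors in the short pieces of $\nu$. The root has no holes, so its set is $\{1,\dots,m\}$.

**Lemma 25.** *Every node has at most $K=|N|+1$ long pieces. There is $k_0$, independent of $x$, such that every $E(\nu)$ is $k_0$-admissible.*

*Proof.* Holes of $\nu$ with the same type have the same value. The first assertion follows from Lemma 21.

The *profile* of a node labelled $X[\sigma]$ records $X$ and the set of types of its holes. It also records the $G_1$-coordinate of $g(Y,\sigma)$ for each such type $Y$, whenever that coordinate lies in $\mathrm{Ball}(3)$. Fix a representative node for each of the finitely many profiles that occur in derivation trees of the grammar. Let $\rho$ bound the lengths of the $G_1$-values of the spans of these representatives and of their holes.

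Apply Lemma 24 to $\alpha(\nu)$ and the representative of the profile of $\nu$. Short pieces keep their $G_1$-values. The long pieces and the product receive values in $\mathrm{Ball}(\rho)$. Now apply Lemma 22. ∎

### 8.3 Large sets do not branch

**Lemma 26.** *There is $d\ge1$, independent of $x$, such that $|E(\nu)|\le d$ whenever one of the following holds:*

- *(i) the span of $\nu$ is disjoint from the final factor $\gamma^{-1}$;*
- *(ii) the span of some hole $\eta$ of $\nu$ contains the factor $\beta^{-1}$.*

*Proof.* For each $X$, consider the words of $\mathcal L_X$ with exactly one letter marked. By Lemma 2, finitely many of them are minimal. Let $D$ bound the lengths of these minimal words over all $X$.

We may assume that $\nu$ has a piece. Mark any piece in case (i), and mark $\eta$ in case (ii). A minimal subsequence of the marked word $\alpha(\nu)$ selects at most $D$ pieces, including the marked one. By Lemma 24, the product of the values of the selected pieces is the value of the whole span.

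In case (i), the $\Sigma_3$-letters of the span form a factor of the geodesic word $\gamma$. Omitting any of them would make the $G_3$-value shorter. Hence every piece that contains a letter of $\gamma$ is selected.

In case (ii), the pieces to the right of $\eta$ lie in $\gamma^{-1}$ and have trivial $G_2$-values. Cancel the $G_2$-value of $\eta$. The selected pieces to its left then have the same $G_2$-product as all the pieces to its left. Those pieces lie in $u$, and their $\Sigma_2$-letters form a factor of the geodesic word $\beta$. Hence every piece that contains a letter of $\beta$ is selected.

For every $j\in E(\nu)$ except the largest, the span contains $p_j$. Let $z_j$ be the letter $\gamma_j$ in case (i), and the first letter of $\beta_j$ in case (ii). Each $z_j$ lies in a selected piece.

A piece containing $z_j,z_{j'},z_{j''}$ with $j<j'<j''$ would contain $x_{j'}$ and $x_{j''}$. It would be long, contrary to $j'\in E(\nu)$. So each selected piece contains at most two of the letters $z_j$, and $d=2D+1$ suffices. ∎

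Call a node $\nu$ *large* if $|E(\nu)|>d$. The span of a large node contains an anchor, and it meets $\gamma^{-1}$ by Lemma 26(i). It therefore contains $\beta^{-1}$. In particular, two large nodes cannot have disjoint spans.

**Lemma 27.** *Every large node $\nu$ has a proper descendant $\mu$ with $E(\mu)\subseteq E(\nu)$ and $|E(\nu)\setminus E(\mu)|\le Kd$.*

*Proof.* A node with a terminal or pop rule has at most one piece, and so is not large.

Suppose that $\nu$ uses a binary rule. Its pieces are those of its two children $\nu_1$ and $\nu_2$, so $E(\nu)=E(\nu_1)\sqcup E(\nu_2)$. At most one child is large. Let $\mu$ be a child with the bigger set.

Suppose that $\nu$ uses a push rule, and let $\nu'$ be its child. Each hole $\eta$ of $\nu'$ pops the symbol just pushed. Its child $\eta'$ has the same span as $\eta$ and the same stack as $\nu$. The pieces of $\nu$ arise from those of $\nu'$ by replacing each hole $\eta$ with the pieces of $\eta'$.

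Pieces of a short factor are short. Hence, if $\eta_1,\dots,\eta_r$ are the holes of $\nu'$ with long spans, then $r\le K$ and
$$E(\nu)=E(\nu')\sqcup E(\eta_1')\sqcup\dots\sqcup E(\eta_r').$$
The nodes $\eta_i'$ have disjoint spans, so at most one is large. If $\eta_i'$ is large, then the span of $\eta_i$ contains $\beta^{-1}$, and $\nu'$ is not large by Lemma 26(ii).

So at most one of the $r+1$ displayed sets has more than $d$ elements. Let $\mu$ be the node with the biggest of them. ∎

*Proof of Proposition 13(c).* Start at the root and apply Lemma 27 until reaching a node that is not large. List the sets of the visited nodes, append $\emptyset$, and reverse the list. By Lemma 25, this is a $k$-sweep of $x$ for $k=\max\{k_0,Kd\}$, which does not depend on $x$. ∎

## 9 Concluding remarks

Theorem 7 classifies the groups with an EDT0L word problem. Theorems 8 and 9 do not give full classifications for the larger classes.

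Among free abelian groups, the ET0L word problems are exactly those of rank at most one. For indexed languages the only rank we leave undecided is two, which is the question of whether MIX is indexed. Our proof uses the third direct factor in Lemma 26(i), to prevent a derivation from splitting into two large branches.

We also do not know whether every group with an ET0L word problem is virtually free. Surface groups are a natural next case, since they contain no direct product of two infinite groups.
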